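\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\el}{ell}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Periodic quantum graphs with exactly prescribed spectrum}
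\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the union of finitely many nondegenerate compact intervals and a half-line $[B,\infty)$. We prove that every $\Z^n$-periodic metric graph with $n\ge2$ carries periodic vertex conditions, none of them decoupling, for which the spectrum of $-\dd^2/\dd x^2$ is exactly $S$. The metric is not changed: we only enlarge the period cell and declare finitely many of its points to be vertices of degree two. For $n=1$ the same is possible below any given energy. If one point of an edge separates the two ends of the graph, the whole spectrum cannot be prescribed. For commensurate edge lengths this is the only obstruction, provided decoupling conditions are admitted.
\end{abstract}

\maketitle

\section*{Introduction}

A quantum graph consists of a metric graph $\Gamma$ and a self-adjoint operator which acts as $-\dd^2/\dd x^2$ on the edges and is specified by conditions at the vertices; see \cite{BK13}. In the periodic case its spectrum is a union of bands, possibly separated by gaps. Waves whose energy lies in a gap do not travel through the structure, so one would like to know how freely the gaps can be placed. They can be produced by attaching resonators to the graph \cite{SA00,Ku05} or by changing the vertex conditions \cite{Ex96}. Here the graph is given, and only the vertex conditions may be chosen. The target is an arbitrary set
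\begin{equation}\label{S}
S=[B_0,\infty)\setminus\bigcup_{j=1}^m(A_j,B_j),\qquad B_0<A_1<B_1<\dots<A_m<B_m,\quad m\ge0 .
\end{equation}

The closest earlier result is due to Khrabustovskyi \cite{Kh20}, following \cite{BK15}. On any $\Z^n$-periodic graph other than a line he enlarged the period cell and equipped $-\varepsilon^{-1}\dd^2/\dd x^2$ with $\delta$ and $\delta'$-type couplings. Assuming $A_j\ne0$, he chose them so that the bottom of the spectrum and the first $m$ gaps agree with those of $S$ up to $O(\varepsilon^{1/2})$. The left endpoints of these gaps can be matched exactly. The spectrum above a level of order $\varepsilon^{-1}$ is not controlled. An exact result was recently obtained for bounded discrete Laplacians on a special family of weighted graphs \cite{KM26}.

For quantum graphs the control of high energies is a problem in itself, because gaps tend to recur infinitely often. The first examples with a finite nonzero number of gaps were found by Exner and Turek \cite{ET17}. They are rectangular lattices with a badly approximable ratio of the sides. For lattices of this kind the number of gaps can be prescribed, and their positions can be partly controlled \cite{ET17,Tu19}.

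\emph{We prove that for $n\ge2$ every set \eqref{S} is the whole spectrum of a periodic Hamiltonian on every $\Z^n$-periodic graph} (Theorem~\ref{th1}). There is no small parameter, no error term, no further gap and no assumption on the edge lengths. For all $n\ge1$, the line included, we realize $S$ exactly below any given energy (Theorem~\ref{th2}). Unlike \cite{Kh20}, we place some couplings at interior points of edges. This cannot be avoided (Proposition~\ref{prop}).

The assumption $n\ge2$ cannot be dropped either. If one point of an edge separates the two ends of a $\Z$-periodic graph, then no set \eqref{S} other than $[0,\infty)$ occurs (Theorem~\ref{th3}). On every other $\Z$-periodic graph with commensurate edges all these sets occur, if conditions that decouple edges are allowed (Theorem~\ref{th4}). We do not settle the remaining $\Z$-periodic cases.

For the proof we select many disjoint lines in $\Gamma$ and couple them weakly. One line carries a $\delta$-approximation of a finite-gap potential and creates the gaps of $S$. The other lines cover all its unwanted gaps. Two difficulties arise at high energies. First, lines of equal period with $\delta$-couplings have their gaps near the same points. We move these gaps apart by means of four scale-invariant couplings whose transfer matrices form a commutator. Second, an arbitrarily weak coupling may open a gap where two dispersion curves cross. We exclude this by a counting argument, taking the $i$th type of line in $4^i$ copies.

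Section~\ref{sec1} contains the definitions and the main theorems, which are proved in Section~\ref{sec2}. Section~\ref{sec3} deals with the case $n=1$ and with the need for additional vertices.

\section{Setting of the problem and main results}\label{sec1}

\subsection{The graph $\Gamma$}
Throughout, $\Gamma$ is a connected, locally finite metric graph on which $\Z^n$ acts freely by length-preserving automorphisms $x\mapsto i\cdot x$, with compact quotient. After subdividing we may assume that $\Gamma$ has no loops. The set of edges at a vertex $v$ is denoted by $\E(v)$. If $u$ is of class $H^1$ on each edge, $\mathbf u(v)\in\C^{\E(v)}$ is the vector of its limits at $v$. Sobolev norms are taken edgewise.

\subsection{Periodic Hamiltonians}
Choose a subgroup $G\subset\Z^n$ of finite index and insert a $G$-invariant, locally finite set of vertices of degree two. To each vertex assign, $G$-invariantly, a subspace $X_v\subset\C^{\E(v)}$ and a Hermitian form $r_v$ on $X_v$. The form
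\[
\h[u]=\sum_e\|u'\|^2_{L^2(e)}+\sum_v r_v[\mathbf u(v)],\qquad u\in\bigoplus_eH^1(e),\quad \mathbf u(v)\in X_v,
\]
is closed and bounded below. We call the associated operator $\HH$ in $L^2(\Gamma)$ a \emph{periodic Hamiltonian on $\Gamma$}. It acts as $-\dd^2/\dd x^2$ on the edges, and all self-adjoint vertex conditions arise in this way \cite[Section~1.4]{BK13}. We call $\HH$ \emph{coupled} if no pair $(X_v,r_v)$ is a direct sum with respect to a partition of $\E(v)$ into two nonempty sets.

Our constructions use three kinds of conditions.
\begin{itemize}
\item A \emph{$\delta$-coupling} of strength $\gamma\in\R$: $u$ is continuous at $v$ and $r_v=\gamma|u(v)|^2$.
\item A \emph{$\delta'$-type coupling}: $\E(v)$ is divided into groups, $u$ has a common limit $u_a(v)$ along the edges of the $a$th group, and
\[
r_v=\eta\sum_{a<b}|u_a(v)-u_b(v)|^2+\sum_a\gamma_a|u_a(v)|^2,\qquad \eta>0,\ \gamma_a\in\R .
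\]
\item A \emph{jump} of ratio $t>0$ at a vertex of degree two: $u(v+)=tu(v-)$ and $r_v=0$. Functions in the operator domain then satisfy $u'(v+)=t^{-1}u'(v-)$.
\end{itemize}
None of these is a direct sum, so a Hamiltonian built from them is coupled.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $n\ge2$ and let $S$ be any set \eqref{S}. Then there is a coupled periodic Hamiltonian $\HH$ on $\Gamma$, with $\delta$-couplings, $\delta'$-type couplings and jumps, such that
\[
\sigma(\HH)=S .
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $n\ge1$, let $S$ be any set \eqref{S} and let $\Lambda>B_m$. Then there is a coupled periodic Hamiltonian $\HH$ on $\Gamma$, with $\delta$ and $\delta'$-type couplings only, such that
\[
\sigma(\HH)\cap(-\infty,\Lambda]=S\cap(-\infty,\Lambda].
\]
\end{theorem}

Applied to $\varepsilon S$, the theorems give the same conclusions for the action $-\varepsilon^{-1}\dd^2/\dd x^2$ of \cite{Kh20}, for every $\varepsilon>0$.

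\section{Proof of Theorems~\ref{th1} and \ref{th2}}\label{sec2}

\subsection{Preliminaries}
For a character $\theta$ of $G$ let $\HH^\theta$ be the Floquet operator, acting on functions with $u(i\cdot x)=\theta(i)u(x)$, $i\in G$; see \cite[Chapter~4]{BK13}. Its eigenvalues $\lambda_1(\HH^\theta)\le\lambda_2(\HH^\theta)\le\dots$ are continuous in $\theta$. The range of the $j$th one is the $j$th band $[\lambda_j^-,\lambda_j^+]$, and $\sigma(\HH)$ is the union of the bands. Thus
\begin{equation}\label{bands}
\sigma(\HH)=[\lambda_1^-,\infty)\setminus\bigcup_{j\ge1}(\lambda_j^+,\lambda_{j+1}^-),
\end{equation}
where the $j$th interval is empty if $\lambda_j^+\ge\lambda_{j+1}^-$.

By a \emph{line operator} of period $L$ we mean $-\dd^2/\dd x^2$ on $\R$ with an $L$-periodic, locally finite system of $\delta$-couplings and jumps. Let $P$ be such an operator, or a Hill operator. We write $P^z$ for its Floquet operator with multiplier $z$, $|z|=1$, and $\Delta(\lambda)$ for its discriminant, the trace of the monodromy matrix. The eigenvalues of $P^z$ are the solutions of $\Delta(\lambda)=2\operatorname{Re}z$, and they are simple for $z\ne\pm1$. Hence the bands have disjoint interiors, and $\Delta$ maps each band homeomorphically onto $[-2,2]$.

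We write $P_W=-\dd^2/\dd x^2+W$ for a real $L$-periodic potential or measure $W$. For bounded $W$ and $h=L/N$, $N\in\N$, we define the discretization
\[
W^h=\sum_{x\in h\Z}\Big(\int_x^{x+h}W\Big)\delta_x ,
\]
so that $P_{W^h}$ is a line operator. Since $|(|u|^2)'|\le|u|^2+|u'|^2$,
\begin{equation}\label{discr}
\Big|\int_{[0,L)}|u|^2\,\dd W^h-\int_0^L W|u|^2\,\dd x\Big|\le h\|W\|_\infty\|u\|^2_{H^1(0,L)} .
\end{equation}

\subsection{Decomposition of the graph}\label{decomp}
A \emph{track} is a two-sided infinite walk in $\Gamma$ without repeated edges which is shifted along itself by some nonzero element of $\Z^n$. We identify it with $\R$ by arc length.

\begin{lemma}\label{lm:tracks}
There is $L_0>0$ with the following property. Let $L\in L_0\N$ and $w\in\N$, where $w=1$ if $n=1$. Then there are a subgroup $G\subset\Z^n$ of finite index, an element $\nu$ of a basis of $G$, and tracks $\Gamma_1,\dots,\Gamma_w$ without self-intersections, such that $\nu$ shifts each $\Gamma_s$ by $L$ and the tracks $i\cdot\Gamma_s$, $i\in G/\Z\nu$, $1\le s\le w$, are pairwise disjoint.
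\end{lemma}

\begin{proof}
As $\Gamma$ is connected, some closed walk in $\Gamma/\Z^n$ has a non-closed lift. Hence so does some simple cycle. Let $L_0$ be its length and let $\nu_0\ne0$ be the translation between the endpoints of its lift. The components of the preimage of this cycle are disjoint tracks without self-intersections. They are permuted by $\Z^n$ with stabilizer $\Z\nu_0$. Let $\Gamma_1$ be one of them. Complete $\nu_0$ to a linearly independent system $\nu_0,\nu_2,\dots,\nu_n$ in $\Z^n$. Take $\Gamma_s=((s-1)\nu_2)\cdot\Gamma_1$, and let $G$ have the basis $\nu=(L/L_0)\nu_0,\ w\nu_2,\ \nu_3,\dots,\nu_n$.
\end{proof}

Let $P_1,\dots,P_w$ be line operators of period $L$. We put $P_s$ on $\Gamma_s$ and on its $G$-translates, choosing the origin so that no jump falls on a vertex of $\Gamma$. All other edges are cut, $G$-invariantly, into short \emph{pieces}. A piece of length $x$ is given the form $\int_0^x|u'|^2+x^{-1}|u(0)|^2$ on $H^1(0,x)$. Its eigenvalues are
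\begin{equation}\label{kappa}
(\kappa_j/x)^2,\quad j\ge0,\qquad\text{where }\kappa_j\tan\kappa_j=1,\quad \pi j<\kappa_j<\pi j+\pi/2 .
\end{equation}
Let $\K$ be the direct sum of these operators over the finitely many pieces modulo $G$.

At each vertex where a piece ends, we regard each piece as one group. The two edges of the selected track through that vertex, if there is one, form another group. We add $\eta\sum_{a<b}|u_a(v)-u_b(v)|^2$ to the form at all these vertices, and denote the resulting operator by $\HH_\eta$. For $\eta>0$ it is a coupled periodic Hamiltonian with conditions of the three kinds above. For $\eta=0$,
\begin{equation}\label{sum}
\HH_0^\theta=P_1^{\theta(\nu)}\oplus\dots\oplus P_w^{\theta(\nu)}\oplus\K .
\end{equation}
Since $\nu$ belongs to a basis of $G$, the number $\theta(\nu)$ takes all values of modulus one, and the values $\pm1$ are taken at real characters.

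\begin{lemma}\label{lm:pieces}
For any $\Lambda\in\R$ the pieces can be chosen so that $\sigma(\K)\subset(\Lambda,\infty)$ and, for some $\rho>0$, every closed interval of length $2\rho$ contains at most two eigenvalues of $\K$, counted with multiplicity.
\end{lemma}

\begin{proof}
Cut each edge in question into $N\ge4$ pieces, and let the cut points range over a small neighbourhood of the equal division. For large $N$ the first claim follows from \eqref{kappa}. Any three of the lengths are independent affine functions of the cut points. In particular, for almost every choice all eigenvalues of $\K$ are simple.

Consider three different pieces, of lengths $x,x',x''$, and put $k=\kappa_j/x$ with $j$ large. If the second piece has an eigenvalue within distance $1$ of $k^2$, then $x'$ lies within $O(j^{-2})$ of one of $O(j)$ points $\kappa_i/k$. For fixed $x$ this confines $x'$ to a set of measure $O(j^{-1})$, and the same holds for $x''$. So the choices for which both pieces have such an eigenvalue form a set of measure $O(j^{-2})$. By the Borel--Cantelli lemma, for almost every choice this happens for finitely many $j$ only. The spacing of the eigenvalues of a single piece tends to infinity. Thus only finitely many triples of eigenvalues of $\K$ have diameter at most $1$, and none has diameter $0$.
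\end{proof}

\subsection{A family of finite-gap potentials}
For $E=(E_0<E_1<\dots<E_{2g})$ put $R(\lambda)=\prod_i(\lambda-E_i)$. Let $Q$ be the unique monic polynomial of degree $g$ with $\int_{E_{2j-1}}^{E_{2j}}Q|R|^{-1/2}\dd\lambda=0$ for $j=1,\dots,g$. It depends smoothly on $E$ and has one zero in each interval $(E_{2j-1},E_{2j})$. Set
\[
\omega_j(E)=\frac1{2\pi}\int_{E_{2j-2}}^{E_{2j-1}}\frac{|Q|}{\sqrt R}\,\dd\lambda,\qquad j=1,\dots,g .
\]
Write $d_j=E_{2j-1}+(E_{2j}-E_{2j-1})\sin^2\varphi_j$, solve Dubrovin's equations
\[
\varphi_j'=\sqrt{d_j-E_0}\ \prod_{i\ne j}\frac{\sqrt{(d_j-E_{2i-1})(d_j-E_{2i})}}{|d_j-d_i|},\qquad\varphi_j(0)=0,
\]
and put $V(x;E)=E_0+\sum_j(E_{2j-1}+E_{2j}-2d_j(x))$. This function is smooth in $(x,E)$. We use two classical facts \cite{Du75,IM75,Le87}: the operator $-\dd^2/\dd x^2+V(\cdot\,;E)$ on $\R$ has spectrum $[E_0,\infty)\setminus\bigcup_j(E_{2j-1},E_{2j})$, and $V(\cdot\,;E)$ has period $L$ if all the numbers $L\omega_j(E)$ are integers.

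The next lemma is a variant, with some endpoints held fixed, of the known density of periodic spectra among finite-gap sets; compare \cite[Chapter~5]{Si11}.

\begin{lemma}\label{lm:V}
Let $L_0>0$ and let $J\subset(B_m,\infty)$ be an open interval. There are $L\in L_0\N$ and smooth real $L$-periodic potentials $V_y$, depending continuously in the supremum norm on $y$ near $0\in\R^{2m+1}$, with the following properties. The spectrum of $P_{V_y}$ has exactly $2m$ gaps. Its bottom and the endpoints of its first $m$ gaps are the entries of $(B_0,A_1,B_1,\dots,A_m,B_m)+y$. The endpoints of the other gaps lie in $J$ and are continuous in $y$.
\end{lemma}

\begin{proof}
For $m=0$ take constants. Otherwise let $g=2m$, let $(E_0,\dots,E_g)=(B_0,A_1,\dots,B_m)+y$, and let $E_{g+1},\dots,E_{2g}$ vary in $J$. We claim that the derivative of $\omega=(\omega_1,\dots,\omega_g)$ in these last $g$ variables is invertible.

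Consider $\Omega=Q\,\dd\lambda/\sqrt R$ on the Riemann surface of $\sqrt R$. Its periods around the gaps vanish, and its periods around the intervals $[E_{2j-2},E_{2j-1}]$ are $\pm4\pi\omega_j$. These cycles generate the homology. If a variation $\dot E_{g+1},\dots,\dot E_{2g}$ gives $\dot\omega=0$, then all periods of
\[
\dot\Omega=\Big(\dot Q+\frac Q2\sum_{i>g}\frac{\dot E_i}{\lambda-E_i}\Big)\frac{\dd\lambda}{\sqrt R}
\]
vanish. Since $\deg\dot Q<g$, the only possible singularities of $\dot\Omega$ are double poles without residue at the branch points $E_i$, $i>g$. So $\dot\Omega=\dd f$, where $f$ is meromorphic, odd under the exchange of sheets, and has at most simple poles at these points and no others. Then $f\sqrt R$ is a polynomial of degree at most $g$ vanishing at $E_0,\dots,E_g$. Hence $f=0$. As $Q(E_i)\ne0$, all $\dot E_i$ vanish, and the claim follows.

For $y=0$ we can therefore choose $E_{g+1},\dots,E_{2g}\in J$ with $L_0\omega\in\Q^g$, and then $L\in L_0\N$ with $L\omega\in\Z^g$. By the implicit function theorem these endpoints can be continued in $y$ so that $\omega$ stays constant.
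\end{proof}

\subsection{Exact control at bounded energies}
Fix $J$, $L$, $V_y$ as in Lemma~\ref{lm:V} and put
\begin{equation}\label{M}
M=1+\int_0^L|V_0|\,\dd x .
\end{equation}
In the construction of Subsection~\ref{decomp} fix $P_2,\dots,P_w$ and the pieces. Write $\HH_\eta(W)$ for the operator obtained with $P_1=P_W$, where $W$ is a measure or a bounded potential.

A perturbation of $V_0$ moves the endpoints of the gaps, and it also opens new gaps where two bands touch. We cancel both effects. The treatment of the touching points follows Colin de Verdi\`ere's use of Arnold's transversality condition \cite{CdV88}.

\begin{lemma}\label{lm:window}
Let $\Lambda>B_m$, and let the spectra of $P_2,\dots,P_w$ and $\K$ lie in $(\Lambda,\infty)$. Let $I$ be a compact interval in the interior of a band of $P_{V_0}$. Then there are $h=L/N$, $\eta_0>0$ and a compact set $\M$ of real $L$-periodic measures on $h\Z$, of total variation at most $M$ per period, such that:
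\begin{itemize}
\item[(a)] for every $\mu\in\M$, the interval $I$ lies in the interior of a band of $P_\mu$;
\item[(b)] for every $\eta\in[0,\eta_0]$ there is $\mu\in\M$ for which $\sigma(\HH_\eta(\mu))$ and $S$ coincide on $(-\infty,\Lambda]\setminus J$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to finitely many equations.}
Let $j_*$ be the first index with $\lambda_{j_*}^+(P_{V_0})>\Lambda$. For $j<j_*$ the interval $[\lambda_j^+,\lambda_{j+1}^-]$ of $P_{V_0}$ is of one of three types: it equals some $[A_i,B_i]$, in which case we write $j=j_i$; it is a nondegenerate subinterval of $J$; or it is a point. Let $\zeta_1,\dots,\zeta_d$ be the points of the third type. Each $\zeta_s$ is a double eigenvalue of $P_{V_0}^{z_s}$ with $z_s=\pm1$. Let $\phi_{s1},\phi_{s2}$ be real orthonormal eigenfunctions, and let $\theta_s$ be a real character with $\theta_s(\nu)=z_s$.

By \eqref{sum}, the operators $\HH_0(V_0)^\theta$ and $P_{V_0}^{\theta(\nu)}$ have the same eigenvalues up to a fixed level greater than $\Lambda$. In particular $\zeta_s$ is an eigenvalue of $\HH_0(V_0)^{\theta_s}$ of multiplicity exactly two.

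Consider operators $\HH=\HH_\eta(W)$ \emph{near} $\HH_0(V_0)$, meaning that the two forms differ on each period cell by at most a small multiple of $\|u\|_{H^1}^2$. All these forms have the same domain. In this sense each Floquet eigenvalue depends continuously on the form, uniformly in $\theta$, and Riesz projections depend analytically on it \cite[Sections~VI.3, VII.4]{Ka66}. Put
\[
e(\HH)=\big(\lambda_1^-,\lambda_{j_1}^+,\lambda_{j_1+1}^-,\dots,\lambda_{j_m}^+,\lambda_{j_m+1}^-\big)-(B_0,A_1,B_1,\dots,A_m,B_m).
\]
Let $\Pi_s$ be the spectral projection of $\HH^{\theta_s}$ for its two eigenvalues near $\zeta_s$, and define
\begin{gather*}
\mathsf G_s=\big[(\Pi_s\phi_{sa},\phi_{sb})\big]_{a,b=1}^2,\qquad
\mathsf H_s=\mathsf G_s^{-1/2}\big[((\HH^{\theta_s}-\zeta_s)\Pi_s\phi_{sa},\phi_{sb})\big]_{a,b=1}^2\,\mathsf G_s^{-1/2},\\
\Phi_s(\HH)=(\mathsf H_s)_{11}-(\mathsf H_s)_{22}+2\ii(\mathsf H_s)_{12}.
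\end{gather*}
The matrix $\mathsf H_s$ represents $\HH^{\theta_s}-\zeta_s$ in an orthonormal basis of the range of $\Pi_s$. It is real and symmetric, because $\theta_s$ and all couplings are real. So $\Phi_s=0$ if and only if the two eigenvalues coincide, and then the corresponding interval in \eqref{bands} is empty. For $\HH$ near $\HH_0(V_0)$ the gaps of the second type stay in $J$, and $\lambda_{j_*}^+>\Lambda$. Hence the equations $e(\HH)=0$ and $\Phi(\HH)=(\Phi_1,\dots,\Phi_d)=0$ imply that $\sigma(\HH)$ and $S$ coincide on $(-\infty,\Lambda]\setminus J$.

\emph{Step 2: transversality.}
Put $\chi_s=\phi_{s1}+\ii\phi_{s2}$. For $\HH=\HH_0(V_0+W)$ with bounded $W$ we have $((\HH^{\theta_s}-\zeta_s)\Pi_s\phi_{sa},\phi_{sb})=(\Pi_s\phi_{sa},W\phi_{sb})$. So the derivative of $\Phi_s$ at $W=0$ is $W\mapsto\int_0^LW\chi_s^2$.

We claim that the $2d$ functions $\chi_s^2,\overline{\chi}_s^{\,2}$ are linearly independent. As in \cite{PT87}, use the skew pairing $[f,g]=\int_0^L(fg'-f'g)$. Let $u,v$ be periodic or antiperiodic eigenfunctions with eigenvalues $\zeta,\zeta'$, and let $\mathsf w=uv'-u'v$. Then $[u^2,v^2]=2\int_0^Luv\,\mathsf w$ and $\mathsf w'=(\zeta-\zeta')uv$. For $\zeta\ne\zeta'$ the pairing vanishes, since $\mathsf w^2$ is periodic. For $u=\chi_s$, $v=\overline\chi_s$ the Wronskian $\mathsf w$ is a nonzero constant, and the pairing is nonzero. The matrix of the pairing on our functions is thus invertible, which proves the claim.

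Consequently there is a real-linear map $\xi\mapsto W_\xi$ from $\C^d$ to the real continuous $L$-periodic functions such that $\int_0^LW_\xi\chi_s^2=\xi_s$ for all $s$.

\emph{Step 3: a fixed point.}
Evaluate $e$ and $\Phi$ at $\HH_0(V_y+W_\xi)$. For $\xi=0$ and small $y$, Lemma~\ref{lm:V} gives $e=y$. It also gives $\Phi=0$, because $P_{V_y}$ has no gap near $\zeta_s$. By the min-max principle, Step~2 and the continuity of the derivative of $\Phi$, for small $y$ and $\xi$ we have
\[
|e-y|\le C|\xi|,\qquad|\Phi-\xi|\le|\xi|/2 .
\]
Let $\mathcal D=\{(y,\xi):|y|\le\rho_1,\ |\xi|\le\rho_2\}$, with small radii satisfying $C\rho_2\le\rho_1/2$. Then $(y,\xi)\mapsto(y-e,\xi-\Phi)$ maps $\mathcal D$ into $\frac12\mathcal D$.

Now evaluate $e$ and $\Phi$ at $\HH_\eta((V_y+W_\xi)^h)$ instead. By \eqref{discr} and the trace inequality, the form changes by at most $C(h+\eta)\|u\|^2_{H^1}$, uniformly on $\mathcal D$. For small $h$ and $\eta$ the new map is therefore a continuous map of $\mathcal D$ into itself. At a fixed point, which exists by Brouwer's theorem, $e=0$ and $\Phi=0$. Fix such an $h$ and put $\M=\{(V_y+W_\xi)^h:(y,\xi)\in\mathcal D\}$. This proves (b). Property (a) and the bound on the total variation hold if $\rho_1,\rho_2$ and $h$ are small enough.
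\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Take $L_0$ from Lemma~\ref{lm:tracks} and apply Lemma~\ref{lm:V} with $J=(\Lambda+1,\Lambda+2)$. Use $w=1$ and pieces with $\sigma(\K)\subset(\Lambda,\infty)$. Lemma~\ref{lm:window}(b) with $\eta=\eta_0$ gives the required operator.
\end{proof}

\subsection{Estimates on monodromy matrices}\label{mono}
At the energy $k^2>0$ we use the variables $(u,u'/k)$. A free interval of length $x$, a $\delta$-coupling of strength $\gamma$ and a jump of ratio $t$ have the transfer matrices
\[
\Rot(kx)=\begin{pmatrix}\cos kx&\sin kx\\-\sin kx&\cos kx\end{pmatrix},\qquad
\begin{pmatrix}1&0\\ \gamma/k&1\end{pmatrix},\qquad
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
For a real $2\times2$ matrix $T$, let $\el(T)$ be its distance, in the operator norm, from the set of real matrices $T'$ with $\det(T'-\Id)\le0$ or $\det(T'+\Id)\le0$. This function is even and $1$-Lipschitz. If both $\det(T\pm\Id)$ are positive, it equals the least of the singular values of $T\pm\Id$. For $\det T=1$ we have $\det(T\pm\Id)=2\pm\tr T$. Hence
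\begin{equation}\label{ell}
\el(\Rot(\varphi))\ge|\sin\varphi|,\qquad 2-|\tr T|\ge\el(T)^2\quad\text{if }\det T=1,\ \el(T)>0 .
\end{equation}

Let $0<a<\ell\le L/2$, $0<\tau\le1/4$ and $\varsigma=\pm1$. Consider the line operator of period $L$ with
\begin{equation}\label{jumps}
\text{jumps of ratios }\ e^{\tau},\ e^{-\tau},\ e^{\varsigma\tau},\ e^{-\varsigma\tau}\ \text{ at the points }\ 0,\ a,\ \ell,\ \ell+a .
\end{equation}
Its form domain consists of the functions $u=\beta f$ with $f\in H^1(\R)$, where $\beta$ is a periodic step function and $e^{-\tau}\le\beta\le e^\tau$. Put
\[
Z_\varphi=\begin{pmatrix}\cos2\varphi&\sin2\varphi\\ \sin2\varphi&-\cos2\varphi\end{pmatrix},\qquad
D_\varphi=e^{\tau Z_\varphi}=\cosh\tau\,\Id+\sinh\tau\,Z_\varphi=\Rot(-\varphi)D_0\Rot(\varphi).
\]
The monodromy matrix is
\begin{equation}\label{TU}
T(k)=\Rot(kL)\,U(k),\qquad U(k)=D_{k\ell+ka}^{-\varsigma}\,D_{k\ell}^{\varsigma}\,D_{ka}^{-1}\,D_0 .
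\end{equation}
Since $T$ is a product of four jump matrices and of free transfer matrices of total length $L$,
\begin{equation}\label{Lip}
\|T(k)-T(k')\|\le e^{4\tau}L|k-k'|\le3L|k-k'| .
\end{equation}

\begin{lemma}\label{lm:comm}
If $k\ell=\pi j/2$ with $j\in\N$, and $\varsigma=(-1)^{j+1}$, then $\el(U(k))\ge\tau^2|\sin2ka|$.
\end{lemma}

\begin{proof}
We may assume $\sin2ka\ne0$. Since $D_{\varphi+\pi/2}=D_\varphi^{-1}$, we have $U=D_{ka}D_0^{-1}D_{ka}^{-1}D_0$. Using $Z_0Z_\varphi=\Rot(2\varphi)$ and $Z_\varphi Z_0=\Rot(-2\varphi)$, we get
\[
U-\Id=D_{ka}D_0^{-1}\big(D_{ka}^{-1}D_0-D_0D_{ka}^{-1}\big)=2\sinh^2\tau\,\sin(2ka)\,D_{ka}D_0^{-1}\Rot(\pi/2).
\]
This matrix has positive determinant. Its singular values are at least $2e^{-2\tau}\sinh^2\tau\,|\sin2ka|\ge\tau^2|\sin2ka|$ and at most $2e^{2\tau}\sinh^2\tau<1$. By the last bound, $U+\Id$ has positive determinant and singular values greater than $1$.
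\end{proof}

\begin{lemma}\label{lm:nine}
Let $L>0$ and $\Lambda_0<\Lambda_1$. There are $c>0$ and line operators $P^{(1)},\dots,P^{(9)}$ of period $L$, with spectra in $(\Lambda_0,\infty)$, whose discriminants satisfy
\begin{equation}\label{nine}
\max_{1\le i\le9}\big(2-|\Delta_i(\lambda)|\big)\ge c(1+|\lambda|)^{-1/2}\qquad\text{for all }\lambda\ge\Lambda_1 .
\end{equation}
\end{lemma}

\begin{proof}
The set of $\alpha\in(0,1)^3$ with $\max_s|\sin\pi j\alpha_s|<j^{-2/5}$ has measure $O(j^{-6/5})$. By the Borel--Cantelli lemma we can fix $\alpha$ such that $\max_s|\sin\pi j\alpha_s|\ge j^{-2/5}$ for all large $j$. Take the free operator and the six operators \eqref{jumps} with
\[
\tau=1/4,\qquad\ell=L/2,\qquad a=\alpha_sL/2\quad(s=1,2,3),\qquad\varsigma=\pm1 .
\]
For large $k$ let $k_j=\pi j/L$ be the nearest point of $(\pi/L)\Z$. By Lemma~\ref{lm:comm}, one of the six operators has $\el(T(k_j))\ge j^{-2/5}/16$. If $L|k-k_j|\le j^{-2/5}/100$, then by \eqref{Lip} it has $\el(T(k))\ge j^{-2/5}/32$. Otherwise the free operator has $\el(T(k))\ge|\sin kL|\ge j^{-2/5}/200$.

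Add to these seven operators $\delta$-couplings of strength $1/h$ on a lattice $x_0+h\Z$, $h=L/N$, which avoids the jumps. For $f\in H^1(\R)$,
\[
\|f\|^2\le2h^2\Big(\|f'\|^2+h^{-1}\sum_{x\in x_0+h\Z}|f(x)|^2\Big).
\]
Writing $u=\beta f$, we see that the new operators are bounded below by $e^{-1}/(2h^2)$. Fix $h$ so that this exceeds $\Lambda_0$, and call them $P^{(1)},\dots,P^{(7)}$. The monodromy matrices have changed by $O(1/k)$. So for large $k$ one of them still has $\el\ge c'k^{-2/5}$, and \eqref{ell} gives $2-|\Delta_i(k^2)|\ge c'^2k^{-4/5}$. This proves \eqref{nine} for $\lambda\ge\Lambda_2$, with some $\Lambda_2>\Lambda_1$.

Finally take constants $b,b'\in(\Lambda_0,\Lambda_1)$ with $b-b'\notin(\pi/L)^2\Z$. Regarded as $L$-periodic operators, $P_b$ and $P_{b'}$ have no common band endpoint. So the interiors of their bands cover $[\Lambda_1,\Lambda_2]$. By \eqref{discr} the same holds for sufficiently fine discretizations $P^{(8)},P^{(9)}$, whose spectra also stay in $(\Lambda_0,\infty)$. By compactness, \eqref{nine} holds on $[\Lambda_1,\Lambda_2]$ after decreasing $c$.
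\end{proof}

\subsection{End of the proof of Theorem~\ref{th1}}
Take $L_0$ from Lemma~\ref{lm:tracks} and apply Lemma~\ref{lm:V} with $J=(B_m+1,B_m+2)$. This fixes $L$. Choose $I=[\Lambda_0,\Lambda_1]\subset(B_m,B_m+1)$, $\Lambda_0<\Lambda_1$, in the interior of a band of $P_{V_0}$, and take the operators of Lemma~\ref{lm:nine}. Apply Lemma~\ref{lm:tracks} with $w=\sum_{i=0}^94^i$. Put $P^{(0)}=P_\mu$ on $\Gamma_1$, and for $i=1,\dots,9$ put $P^{(i)}$ on $4^i$ of the other tracks. Choose the pieces by Lemma~\ref{lm:pieces}, with $\sigma(\K)\subset(\Lambda_1+1,\infty)$.

Lemma~\ref{lm:window} with $\Lambda=\Lambda_0$ now provides the set $\M$. For every small $\eta>0$ there is $\mu\in\M$ such that $\sigma(\HH_\eta(\mu))$ and $S$ coincide on $(-\infty,\Lambda_0]$. It remains to find $\eta_1>0$ such that
\begin{equation}\label{goal}
[\Lambda_0,\infty)\subset\sigma(\HH_\eta(\mu))\qquad\text{for all }\mu\in\M,\ 0<\eta<\eta_1 .
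\end{equation}
All constants below are independent of $\mu\in\M$, and we omit $\mu$ from the notation.

\emph{Step 1: the coupling moves all eigenvalues by $O(\eta)$.}
The subdivided graph is now fixed, and the operators $\HH_\eta^\theta$, $\eta\ge0$, have a common lower bound. On each edge $e$ an eigenfunction solves $-u''=\lambda u$. Therefore $\sup_e|u|^2\le C\|u\|^2_{L^2(e)}$ with $C$ independent of $\lambda$. For bounded $\lambda$ this follows by compactness. For large $\lambda=k^2$ it follows from
\[
\int_0^l|ae^{\ii kx}+be^{-\ii kx}|^2\,\dd x\ge(l-k^{-1})(|a|^2+|b|^2).
\]
The function $\eta\mapsto\lambda_j(\HH_\eta^\theta)$ is continuous and piecewise analytic. Its derivative is the sum of $|u_a(v)-u_b(v)|^2$ over the couplings of one cell, for a normalized eigenfunction $u$ \cite[Section~VII.4]{Ka66}. Hence
\begin{equation}\label{HF}
0\le\lambda_j(\HH_\eta^\theta)-\lambda_j(\HH_0^\theta)\le C_1\eta\qquad\text{for all }j,\ \theta .
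\end{equation}

\emph{Step 2: the bands of $\HH_0$ overlap uniformly.}
We show that there is $\rho>0$ such that for every $\lambda\ge\Lambda_0$ one can find $j,\theta,\theta'$ with
\begin{equation}\label{overlap}
\lambda_j(\HH_0^\theta)<\lambda-\rho,\qquad\lambda_j(\HH_0^{\theta'})>\lambda+\rho .
\end{equation}
Put $s=(1+|\lambda|)^{-1/2}$. There is an index $i_*$ with $2-|\Delta_{i_*}(\lambda)|\ge cs$, where $c>0$ is a constant. For $\lambda\le\Lambda_1$ we take $i_*=0$, by Lemma~\ref{lm:window}(a) and compactness. For $\lambda>\Lambda_1$ we take $i_*\ge1$, by \eqref{nine}. Moreover,
\[
|\Delta_i'(\lambda')|\le C_2s\qquad\text{for }|\lambda'-\lambda|\le1,\quad 0\le i\le9 .
\]
Indeed, $\Delta_i$ is entire, and for $k\ge1$ the monodromy matrix is a product of a fixed number of factors which are bounded together with their $k$-derivatives.

Fix $\rho\in(0,1]$ as in Lemma~\ref{lm:pieces}, so small that $20C_2\rho<c$. The ten intervals $I_i=\Delta_i([\lambda-\rho,\lambda+\rho])$ have total length less than $cs$. So the component $I_*$ of their union which contains $I_{i_*}$ lies in $(-2,2)$. Choose nonreal $z,z'$ of modulus one such that $2\operatorname{Re}z$ and $2\operatorname{Re}z'$ lie outside $I_*$ on opposite sides, and the closed interval between them meets no other component.

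Then no $P^{(i)}$ has an eigenvalue in $[\lambda-\rho,\lambda+\rho]$ for the multiplier $z$ or $z'$. Compare the numbers of its eigenvalues below $\lambda$ for these two multipliers. Since $\Delta_i$ is monotone on each band, they differ by $\pm1$ if $I_i\subset I_*$, and they are equal otherwise. Summed over all $w$ tracks, the difference is
\[
n_*=\sum_{i:\ I_i\subset I_*}\pm4^i .
\]
The sum contains the term $i_*$. So $|n_*|\ge1$, and $|n_*|\ge3$ if $i_*\ge1$. Exchanging $z$ and $z'$ if necessary, assume that the count for $z$ is the larger one.

The operator $\K$ has at most two eigenvalues in $[\lambda-\rho,\lambda+\rho]$, and none if $\lambda\le\Lambda_1$. In both cases it has fewer than $|n_*|$. Take characters with $\theta(\nu)=z$ and $\theta'(\nu)=z'$. By \eqref{sum}, the number $j$ of eigenvalues of $\HH_0^\theta$ in $(-\infty,\lambda-\rho)$ exceeds the number of eigenvalues of $\HH_0^{\theta'}$ in $(-\infty,\lambda+\rho]$. This is \eqref{overlap}.

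If $C_1\eta<\rho$, then \eqref{HF} and \eqref{overlap} give $\lambda_j(\HH_\eta^\theta)<\lambda<\lambda_j(\HH_\eta^{\theta'})$. So $\lambda$ lies in the $j$th band of $\HH_\eta$. This proves \eqref{goal} and Theorem~\ref{th1}.\qed

\begin{remark}\label{strip}
The assumption $n\ge2$ was used only to obtain $w$ disjoint tracks of equal period, and $w$ is an absolute constant. So Theorem~\ref{th1} also holds, for example, on every sufficiently wide horizontal strip of the square lattice. In particular, a $\Z$-periodic graph whose cells are joined by several edges can have a finite nonzero number of gaps. This question was raised in \cite[Section~1]{ET17}.
\end{remark}

\section{Sharpness of the assumptions}\label{sec3}

We call $\Gamma$ a \emph{chain} if $n=1$ and the removal of some interior point of an edge splits $\Gamma$ into two unbounded parts.

\begin{theorem}\label{th3}
Let $\HH$ be any periodic Hamiltonian on a chain. If $\sigma(\HH)$ contains a half-line, then it is the union of $[0,\infty)$ and a finite set.
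\end{theorem}

The proof uses the exponential representation of the diagonal Green function, as in \cite{GS96}.

\begin{proof}
We may assume that the separating point $x_0$ is not one of the inserted vertices. Each of its $G$-translates separates the two ends of $\Gamma$. So they cut $\Gamma$ into a row of compact cells, in which consecutive cells share one point. Let $Y$ be the cell between $x_0$ and the next translate $x_1$, and let $\h_Y$ be the part of the form belonging to $Y$.

Let $\Sigma\subset\R$ be the discrete spectrum of the problem on $Y$ with Dirichlet conditions at $x_0,x_1$. For $\lambda\notin\Sigma$ let $\mathsf M(\lambda)$ be the Dirichlet-to-Neumann matrix at these two points. Thus $(\mathsf M(\lambda)\xi,\xi)=\h_Y[u]-\lambda\|u\|^2$, where $u$ is the solution with boundary values $\xi\in\C^2$. This matrix is meromorphic in $\C$ and Hermitian for real $\lambda$. For $|z|=1$ and $\xi=(1,z)$ put
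\[
f(\lambda,z)=(\mathsf M\xi,\xi)=\tr\mathsf M+\mathsf M_{12}z+\mathsf M_{21}z^{-1},\qquad d(\lambda)=(\tr\mathsf M)^2-4\mathsf M_{12}\mathsf M_{21}.
\]
The Floquet condition with multiplier $z$ reads $f(\lambda,z)=0$. Hence a real $\lambda\notin\Sigma$ belongs to $\sigma(\HH)$ if and only if $d(\lambda)\le0$. For $\operatorname{Im}\lambda>0$ we have $\operatorname{Im}f<0$, so
\[
g(\lambda)=\frac1{2\pi}\int_0^{2\pi}\frac{\dd\vartheta}{f(\lambda,e^{\ii\vartheta})}
\]
maps the upper half-plane analytically into itself.

Let $\lambda=-\kappa^2$ with $\kappa$ large. Then $f$ is the minimum of $\h_Y[u]+\kappa^2\|u\|^2$ over all $u$ with boundary values $(1,z)$. Take two disjoint segments in $Y$ of length $l>0$, adjacent to $x_0$ and $x_1$ and free of vertices. On the rest of $Y$ the minimized form is nonnegative. Dropping that part, or requiring $u$ to vanish there, gives
\[
2\kappa\tanh\kappa l\le f(-\kappa^2,z)\le2\kappa\coth\kappa l .
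\]
So $g$ is analytic and positive on a negative half-line, and evaluation of the integral gives $g=d^{-1/2}$ there. Consequently $g^2=1/d$ in the upper half-plane, and
\begin{equation}\label{asym}
d(-\kappa^2)=4\kappa^2\big(1+O(e^{-2\kappa l})\big),\qquad\kappa\to\infty .
\end{equation}

The Herglotz representation of $\log g$ reads
\[
g(\lambda)=C\exp\int_\R\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)\psi(t)\,\dd t,\qquad\psi(t)=\frac1\pi\arg g(t+\ii0).
\]
Away from the discrete set of zeros and poles of $d$, the function $\psi$ is locally constant. It equals $1/2$ where $d<0$, and $0$ or $1$ where $d>0$. It vanishes near $-\infty$, and by assumption it equals $1/2$ almost everywhere near $+\infty$. Thus $2\psi$ is an integer-valued step function with finitely many steps. It follows that $g^2$, and hence $d$, is rational. By \eqref{asym}, $d(\lambda)=-4\lambda$. So the closed set $\sigma(\HH)$ coincides with $[0,\infty)$ outside $\Sigma$, and $\Sigma$ has only finitely many negative points.
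\end{proof}

For commensurate edge lengths there is no other obstruction.

\begin{theorem}\label{th4}
Let $n=1$, and let all ratios of edge lengths of $\Gamma$ be rational. Then every set \eqref{S} is the spectrum of a periodic Hamiltonian on $\Gamma$, not necessarily coupled, if and only if $\Gamma$ is not a chain.
\end{theorem}

Such a graph may contain only two edge-disjoint tracks, so we need a more economical construction than Lemma~\ref{lm:nine}.

\begin{lemma}\label{lm:two}
For every set \eqref{S} and every $L_0>0$ there are line operators $P,P'$, with periods in $\Q L_0$, such that $\sigma(P)\cup\sigma(P')=S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:V} with $J=(B_m+2,B_m+3)$. This fixes $L$ and the number $M$ in \eqref{M}. Put $k_j=\pi j/L$. Let $P_\mu$ be any line operator of period $L$ without jumps, where $\mu$ has total variation at most $M$ per period. For $k\ge1$ its monodromy matrix differs from $\Rot(kL)$ by at most $e^{M/k}-1\le e^M/k$. By \eqref{ell}, if $k_j$ is the point nearest to $k$, then
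\begin{equation}\label{near}
k\ge1,\quad k^2\notin\sigma(P_\mu)\quad\Longrightarrow\quad|k-k_j|\le C_0/k ,
\end{equation}
where $C_0$ depends only on $L$ and $M$. We first construct $P'$, and choose $\mu$ afterwards.

For an integer $r\ge2$ put
\[
q=r^2+1,\qquad\ell=L/q,\qquad L'=r\ell,\qquad a=\ell/\sqrt2,\qquad\tau=\frac1{16r},\qquad\varsigma=-1 .
\]
Let $T(k)=\Rot(kL')U(k)$ be the monodromy matrix \eqref{TU} of the jumps \eqref{jumps}, repeated with period $L'$. We claim that
\begin{equation}\label{margin}
\el(T(k_j))\ge\frac1{512\,j}\qquad\text{for all }j\ge q .
\end{equation}

If $j=qi$ with $i\in\N$, then $k_j\ell=\pi i$ and $T(k_j)=\pm U(k_j)$. Since $\operatorname{dist}(i\sqrt2,\Z)\ge1/(4i)$, Lemma~\ref{lm:comm} gives
\[
\el(T(k_j))\ge\tau^2|\sin(\pi i\sqrt2)|\ge\frac{\tau^2}{2i}\ge\frac1{512\,j}.
\]

If $q$ does not divide $j$, put $s=|\sin k_jL'|=|\sin(\pi jr/q)|$. As $r$ and $q$ are coprime, $s\ge2/q\ge r^{-2}$. The identity $k_j\ell+rk_jL'=\pi j$ gives $|\sin k_j\ell|\le rs$. The term of first order in $\tau$ in $U(k)$ is $\tau(Z_{k\ell+ka}-Z_{ka}+Z_0-Z_{k\ell})$, and $\|Z_\varphi-Z_{\varphi'}\|=2|\sin(\varphi-\varphi')|$. The higher terms have total norm at most $e^{4\tau}-1-4\tau\le16\tau^2$. Therefore
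\[
\|U(k_j)-\Id\|\le4\tau rs+16\tau^2\le s/4+s/16<s/2 .
\]
By \eqref{ell}, $\el(T(k_j))\ge s/2\ge1/q\ge1/j$. This proves \eqref{margin}.

Let $P'$ have these jumps and, at another point of each period, a $\delta$-coupling of strength $(B_m+1)L'$. Suppose that $k\ge\max(1,k_q)$ and $k^2\notin\sigma(P_\mu)$. Then $j\ge q$ in \eqref{near}. By \eqref{Lip}, the monodromy matrix of $P'$ at $k$ differs from $T(k_j)$ by at most
\[
3L'\,\frac{C_0+|B_m+1|}{k}\le\frac{C}{rj},
\]
where $C$ is independent of $r$, $j$ and $\mu$. For $r>512C$ it follows from \eqref{margin} and \eqref{ell} that $k^2\in\sigma(P')$.

Next consider the first band of $P'$. Write $u=\beta f$, where $\beta=1+O(1/r)$, and apply \eqref{discr} on one period $L'=O(1/r)$. The Rayleigh quotient of $u$ on this period equals
\[
\big(1+O(1/r)\big)\frac{\|f'\|^2}{\|f\|^2}+B_m+1+O(1/r),
\]
uniformly in $f$ and in the Floquet multiplier. So as $r\to\infty$ the bottom of the first band tends to $B_m+1$. Its top tends to infinity, since $\|f'\|\ge(\pi/L')\|f\|$ for antiperiodic $f$. Fix $r>512C$ so large that $J\subset\sigma(P')\subset(B_m,\infty)$.

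Finally apply Lemma~\ref{lm:window} to the graph $\R$, with one track, no pieces and $\Lambda>\max(1,k_q^2,B_m)$. It gives an operator $P=P_\mu$ of the kind considered above whose spectrum coincides with $S$ on $(-\infty,\Lambda]\setminus J$. Both $\sigma(P)$ and $\sigma(P')$ lie in $S$, and together they cover $J$ and $(\Lambda,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Necessity follows from Theorem~\ref{th3}. Suppose that $\Gamma$ is not a chain. We first find two edge-disjoint tracks.

After passing to a subgroup of $\Z$, divide the vertices into finite levels indexed by $\Z$, so that the generator raises the level by one and every edge joins equal or consecutive levels. Let $K_i$ be the set of edges between the levels $i$ and $i+1$. Take $N\ge3^{|K_0|}$. Contract the levels $\le0$ to a source and the levels $>N$ to a sink. Since $\Gamma$ is connected and is not a chain, every cut between them has at least two edges. By Menger's theorem there is a flow of value $2$ which equals $0$ or $\pm1$ on each edge.

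For some $0\le i<i'\le N$ the flow on $K_{i'}$ is the translate of the flow on $K_i$. The part between them defines a circulation on $\Gamma/(i'-i)\Z$. It decomposes into edge-disjoint oriented cycles whose winding numbers add up to $2$. A cycle of winding number $p\ne0$ lifts to $|p|$ edge-disjoint tracks. So we obtain at least two edge-disjoint tracks.

Their periods lie in $\Q L_0$, where $L_0$ is the length of any edge. Put the operators $P$ and $P'$ of Lemma~\ref{lm:two} on two of these tracks. Both are invariant under a common subgroup of finite index. Cut the remaining edges into pieces whose eigenvalues \eqref{kappa} exceed $B_m$. The direct sum of all these operators is a periodic Hamiltonian on $\Gamma$ with spectrum $S$.
\end{proof}

\begin{remark}
We do not know whether commensurability can be removed from Theorem~\ref{th4}. Nor do we know whether the Hamiltonian there can always be taken coupled, as it can for the graphs of Remark~\ref{strip}.
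\end{remark}

The last statement shows that Theorems~\ref{th1} and \ref{th2} would fail on every equilateral graph if conditions could be imposed at the original vertices only.

\begin{proposition}\label{prop}
Let $\HH$ be a periodic Hamiltonian for which all edge lengths, after the insertion of vertices, are integer multiples of some $\ell>0$. If $B=\inf\sigma(\HH)>0$, then for every $j\in\N$ some open interval with left endpoint $(2\pi j/\ell)^2$ is disjoint from $\sigma(\HH)$.
\end{proposition}

\begin{proof}
After inserting $\delta$-couplings of strength zero and rescaling, we may assume that all edges have length $\ell=1$. Let $\HH^\theta u=k^2u$ with $k\notin\pi\Z$, and let $a_e,b_e$ be the values of $u$ at the ends of the edge $e$. Then
\[
\int_e\big(|u'|^2-k^2|u|^2\big)=\frac k2\cot\frac k2\,|a_e-b_e|^2-\frac k2\tan\frac k2\,|a_e+b_e|^2 .
\]
Let $\widetilde u$ be linear on each edge, with the same end values. It lies in the form domain of $\HH^\theta$ and has the same vertex terms as $u$. On one cell, $\h[\widetilde u]\ge B\|\widetilde u\|^2\ge\frac B4\sum_e|a_e+b_e|^2$. Hence
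\[
0=\h[u]-k^2\|u\|^2\ge\sum_e\Big[\Big(\frac k2\cot\frac k2-1\Big)|a_e-b_e|^2+\Big(\frac B4-\frac k2\tan\frac k2\Big)|a_e+b_e|^2\Big].
\]
For $k$ slightly greater than $2\pi j$ both coefficients are positive. Then all $a_e,b_e$ vanish, and so $u=0$, whatever $\theta$ is.
\end{proof}

\end{document}
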